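\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amsthm,amssymb,array}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\zz}{\mathbb Z}
\newcommand{\rr}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\wt}{\operatorname{wt}}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Intersections of Ekedahl-Oort and Newton strata]{Intersections of Ekedahl-Oort and Newton strata in the $\mathsf{GU}(q-b,b)$ Shimura variety}
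\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G18, 14G35, 20C08}

\begin{document}

\begin{abstract}
This paper is about how the Ekedahl-Oort and Newton stratifications meet on the $\mathsf{GU}(q-b,b)$ Shimura variety at an inert prime. For every $b$, we prove that the nonempty intersections are described by finitely many linear inequalities and congruences, uniformly in $q$ and $p$. For Newton strata of maximal rank, we show that nonemptiness and dimension are governed by affine Deligne-Lusztig varieties for $\GL_b$. In signature $(q-2,2)$ we list all nonempty intersections, together with their dimensions and their closures in each Ekedahl-Oort stratum.
\end{abstract}

\maketitle

\section{Introduction}

This paper studies which isogeny classes of $p$-divisible groups are compatible with a given $p$-torsion group scheme. On the special fiber of a Shimura variety of PEL type, these two invariants define the Newton and the Ekedahl-Oort stratification. The strata of each, their dimensions and their closures are known \cite{VW,Ham}. Much less is known about which strata of the one meet which strata of the other, and in what dimension.

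We consider the unitary Shimura varieties $\M(q-b,b)$ at an inert prime. For $b=1$ every Newton stratum is a union of Ekedahl-Oort strata \cite{BW,VoW}, but for $b=2$ this fails as soon as $q\geq5$. Andrews, Bhamidipati, Fox, Goodson, Groen and Nair \cite{A1} developed tools for signature $(q-2,2)$, and with them settled signature $(3,2)$ \cite{A2}. Shimada \cite{Sh1} described the intersections with the supersingular locus in signature $(q-2,2)$ for all $q$. In general signature, \cite{A3} finds one Newton stratum meeting each Ekedahl-Oort stratum, and Muller \cite{Mu} bounds from below the number of Ekedahl-Oort strata meeting the supersingular locus. For the supersingular locus of the Siegel modular variety see \cite{Mu,Sh2}, and for $p$-divisible groups without extra structure see \cite{Zi}. Any single case can be computed by Deligne-Lusztig reduction \cite{He14}, but that computation grows with $q$.

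We prove three results that hold for all $q$ at once. They rest on a formula, established in Section~\ref{sec:col}, which computes the nonemptiness and dimension of every intersection from colorings of a reduced word.

First, in Section~\ref{sec:finite}, we show that for each $b$ the nonemptiness problem has a finite answer. An Ekedahl-Oort stratum is given by $b$ integers, and a Newton stratum by at most $b$ multiplicities and a bounded amount of further data. Theorem~\ref{thm:finite} states that they meet exactly when these integers and $q$ satisfy a Boolean combination of linear inequalities and congruences, which can be computed from $b$.

Second, in Section~\ref{sec:dual}, we relate $\M(q-b,b)$ to the group $\GL_b$, whose size does not depend on $q$. We attach to each Newton stratum a rank, which is at most $b$ and equals $b$ for all but a proportion $O(1/q)$ of the strata. Theorem~\ref{thm:dual} identifies the nonemptiness and, up to an explicit shift, the dimension of all intersections with Newton strata of rank $b$ with those of affine Deligne-Lusztig varieties for $\GL_b$. Every Ekedahl-Oort type for $\GL_b$ arises up to a central twist, for arbitrary and not only minuscule coweights.

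Third, in Section~\ref{sec:two}, we solve the problem that motivates \cite{A1}. Theorem~\ref{thm:two} lists the Newton strata meeting each Ekedahl-Oort stratum of $\M(q-2,2)$. The intersections are equidimensional, and their closures form a chain in which the dimension drops by one at each step. The supersingular entries of the list are due to Shimada, and we recover them.

Several ideas are borrowed. We use the reduction theory of He and Nie \cite{HN,He14} throughout. The coloring formula is a Hecke algebra version of the descent to Levi subgroups in \cite{GHKR}. Its local weights are those of the colored stochastic vertex model \cite{BoW}, and it is analogous to Jaeger's composition product \cite{Ja}. Proposition~\ref{prop:basic} is the criterion of G\"ortz, He and Nie \cite{GHN15}, which we need for words that may not be reduced. The relation between traces of affine Hecke algebras and links on a torus, whose symmetry underlies Section~\ref{sec:dual}, appears in \cite{MS,GN,GL}.

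\section{Background}

\subsection{Ekedahl-Oort and Newton Stratifications}\label{sec:strata}

Fix a prime $p>2$, inert in an imaginary quadratic field, and integers $1\leq b\leq q/2$. Let $\M=\M(q-b,b)$ be the fiber over $\overline{\mathbb F}_p$ of Kottwitz's smooth model of the unitary Shimura variety, as in \cite[Section 2.1]{A1}. By \cite[Theorem 6.7]{Mo}, its Ekedahl-Oort strata $\M_U$ are indexed by the subsets $U=\{u_1<\dots<u_b\}$ of $[1,q]$, or equivalently by the permutations
\begin{equation}\label{eq:gamma}
\gamma_U=(s_bs_{b+1}\cdots s_{u_b-1})\cdots(s_2s_3\cdots s_{u_2-1})(s_1s_2\cdots s_{u_1-1}),\qquad s_i=(i,\,i+1).
\end{equation}
Here $\gamma_U$ sends $u_i$ to $i$ and is increasing outside $U$. The stratum $\M_U$ has pure dimension $\ell(\gamma_U)=\sum(u_i-i)$; see \cite{VW} and \cite[Section 3.1]{A1}.

The $2q$ slopes of a point of $\M$ have the form $\frac12-\lambda$, where $\lambda$ runs twice through a multiset $\nu=-\nu$ of $q$ rational numbers. This multiset determines the Newton stratum, which we call $\M^\nu$. If $\lambda>0$ has multiplicity $h$ in $\nu$, then $d=2\lambda h$ is an integer. Recording $1/(2\lambda)$ with multiplicity $d$, for every such $\lambda$, gives a multiset $\mu=(\mu_1,\dots,\mu_r)$. We write $\nu=\nu(\mu)$ and $\M^\nu=\N(\mu_1,\dots,\mu_r)$, and call $r$ the \textbf{rank}. For example, on $\N(h)$ the slopes $\frac12\pm\frac1{2h}$ each occur $2h$ times and all other slopes are $\frac12$. The supersingular locus $\M^{ss}$ has rank $0$.

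\subsection{Words and Class Polynomials}

Let $W_n$ be the group of bijections $w$ of $\zz$ with $w(j+n)=w(j)+n$. It is generated by $s_1,\dots,s_{n-1}$ and the element $\tau\colon j\mapsto j+1$ of length zero. Put $\phi(j)=n+1-j$, also of length zero. Conjugation by $\phi$, denoted by a bar, exchanges $s_i$ with $s_{n-i}$ and $\tau$ with $\tau^{-1}$.

A \textbf{word} on $n$ strands is either \emph{plain}, $\omega=a_L\cdots a_1$, or \emph{twisted}, $\omega=\phi a_L\cdots a_1$, where each $a_k$ is one of $s_1,\dots,s_{n-1},\tau^{\pm1}$. The letter $a_1$ acts first. The letters $s_i$ are the \emph{crossings}, the \emph{degree} is the total exponent of $\tau$, and a \emph{strand} is the path of an integer through the word. If $\theta$ is the product of the word, its \textbf{drift} is the $n$-periodic function
\[\delta(j)=\lim_{N\to\infty}\frac{\theta^{2N}(j)-j}{2Nn}.\]
The \emph{type} of the word is the multiset $\{\delta(1),\dots,\delta(n)\}$. Its mean is $\deg(\omega)/n$ for a plain word and $0$ for a twisted word. The constant multiset with this mean is the \emph{basic} type.

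We use three moves on words.
\begin{itemize}
\item[(M1)] The relations of the extended affine braid group: the braid relations among $s_1,\dots,s_{n-1}$, cancellation of $\tau$ against $\tau^{-1}$, $\tau s_i=s_{i+1}\tau$ for $i\leq n-2$, and $\tau^2s_{n-1}=s_1\tau^2$.
\item[(M2)] Cyclic shifts $a\omega\leftrightarrow\omega a$ and $\phi a\omega\leftrightarrow\phi\omega\bar a$, for a letter $a$ and a plain word $\omega$.
\item[(M3)] Replacing $\omega_1s_is_i\omega_2$ by the two words $\omega_1s_i\omega_2$ and $\omega_1\omega_2$.
\end{itemize}
An element $x$ of $W_n$ or $\phi W_n$ is \emph{straight} if $\ell(x^N)=N\ell(x)$ for all $N\geq1$. A word is \textbf{terminal} if its product has minimal length in its $W_n$-conjugacy class and it is the concatenation $xz$ of reduced words, where $x$ is straight and $z$ lies in a finite standard parabolic subgroup $W_J$ with $xJx^{-1}=J$. The following is a restatement of results of He and Nie \cite{HN}; see also \cite[Section 2]{He14}.

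\begin{theorem}[He--Nie]\label{thm:HN}
By \textup{(M1)} and \textup{(M2)}, any word can be turned into a terminal word or into a word to which \textup{(M3)} applies. There are unique polynomials $P(\omega,\nu)\in\zz[t]$, for words $\omega$ and multisets $\nu$, which are invariant under \textup{(M1)} and \textup{(M2)}, satisfy
\[P(\omega_1s_is_i\omega_2,\nu)=(1-t)P(\omega_1s_i\omega_2,\nu)+tP(\omega_1\omega_2,\nu),\]
and for terminal $\omega$ are equal to $1$ if $\nu$ is the type of $\omega$ and to $0$ otherwise.
\end{theorem}

In terms of the class polynomials $f_{w,\mathcal O}$, a reduced word for $w$ has $P(w,\nu)=\sum \mathsf v^{\ell(\mathcal O)-\ell(w)}f_{w,\mathcal O}(\mathsf v)$, where $t=\mathsf v^{-2}$ and $\mathcal O$ runs over the conjugacy classes of type $\nu$. By the recursion, each $P(\omega,\nu)$ is a sum of products $t^i(1-t)^j$, so it is either zero or positive on $0<t<1$. Moreover,
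\begin{equation}\label{eq:sum}
\textstyle\sum_\nu P(\omega,\nu)=1.
\end{equation}
We write $\pi(\omega)$ for the value of $P(\omega,\cdot)$ at the basic type. For $n=0$ we put $\pi=1$.

\subsection{Affine Deligne-Lusztig Varieties}

Let $G$ be an unramified group over $\mathbb Q_p$, with Frobenius $\sigma$ and standard Iwahori subgroup $I\subset G(\breve{\mathbb Q}_p)$. Put $X_w(\xi)=\{yI: y^{-1}\xi\sigma(y)\in IwI\}$. He's theorem \cite[Theorem 6.1]{He14}, which also holds in mixed characteristic \cite{He16}, states that
\[\dim X_w(\xi)=\max_{\mathcal O}\tfrac12\bigl(\ell(w)+\ell(\mathcal O)+\deg f_{w,\mathcal O}\bigr)-\langle2\rho,\nu_\xi\rangle.\]
Here $\mathcal O$ runs over the $\sigma$-conjugacy classes of the Iwahori-Weyl group that have the Newton and Kottwitz points of $\xi$ and satisfy $f_{w,\mathcal O}\neq0$. The variety is empty if there is no such class. Plain words describe $\GL_n$, and twisted words describe the unramified unitary group. So if $\xi$ has the Kottwitz point of $w$ and corresponds to the type $\nu$, then $X_w(\xi)$ is nonempty exactly when $P(w,\nu)\neq0$, and in that case
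\begin{equation}\label{eq:He}
\dim X_w(\xi)=\ell(w)-\ord_tP(w,\nu)-\langle2\rho,\nu_\xi\rangle.
\end{equation}
Define the twisted word $\omega_U=\phi\tau^{-b}\gamma_U$ on $q$ strands, with $\gamma_U$ spelled as in \eqref{eq:gamma}.

\begin{proposition}\label{prop:dict}
The intersection $\M_U\cap\M^\nu$ is nonempty if and only if $P(\omega_U,\nu)\neq0$. Its dimension is then $\ell(\gamma_U)-\ord_tP(\omega_U,\nu)$.
\end{proposition}
\begin{proof}
Moonen's standard object for $U$ \cite[4.9]{Mo} has the following lift. Take a basis $e_{i,j}$ with $i\in\{1,2\}$ and $j\in[1,q]$, and extend it to $j\in\zz$ by $e_{i,j-q}=pe_{i,j}$. Pair $e_{1,j}$ with $e_{2,\phi(j)}$, and put $Fe_{1,j}=e_{2,\gamma_U(j)-b}$. The pairing determines $F$ on the $e_{2,j}$, and $F^2e_{1,j}=\pm p\,e_{1,\theta^2(j)}$ for $\theta=\phi\tau^{-b}\gamma_U$. Thus drift $\lambda$ corresponds to slope $\frac12-\lambda$. Also $F$ represents $w\sigma$, where $w$ has image $\overline{\tau^{-b}\gamma_U}$ in $W_q$ and is minimal in its coset $\mathfrak S_qw$.

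Therefore $\M_U$ consists of the points whose Frobenius lies in $IwI\sigma$ in a suitable basis \cite{VW,HR}. All the $p$-divisible groups in question occur on $\M$ \cite{VW}, so $\M_U\cap\M^\nu$ is nonempty exactly when $X_w(\xi)$ is. The projection of $X_w(\xi)$ to the affine Grassmannian has finite fibers \cite{GH}. The almost product structure of Newton strata, whose central leaves have dimension $\langle2\rho,\nu_\xi\rangle$ \cite{Ham}, now gives $\dim(\M_U\cap\M^\nu)=\dim X_w(\xi)+\langle2\rho,\nu_\xi\rangle$; see also \cite[Section 7]{GHN19}. We conclude by \eqref{eq:He}.
\end{proof}

The word $\omega_U$ makes sense for all $1\leq b\leq q$, and statements about words below hold in this generality.

\section{Colorings: Relation to Levi Subgroups}\label{sec:col}

The goal of this section is to compute $P(\omega,\nu)$ by sorting the strands according to slope. We first decide when the basic type occurs, and then reduce every other type to basic types on fewer strands.

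\subsection{Definitions and Properties}

\begin{definition}
A \textbf{coloring} $c$ of a word with letters $a_1,\dots,a_L$ is a sequence of $n$-periodic functions $c_0,\dots,c_L\colon\zz\to\rr$ with the following properties.
\begin{itemize}
\item If $a_k=\tau^{\pm1}$, then $c_k=c_{k-1}\circ a_k^{-1}$.
\item If $a_k=s_i$, call $\alpha=c_{k-1}(i)$ and $\beta=c_{k-1}(i+1)$ the left and right colors. Either $c_k=c_{k-1}\circ s_i$, or else $\alpha>\beta$ and $c_k=c_{k-1}$. In the second case the crossing is a \textbf{fold}.
\item We have $c_0=c_L$ if the word is plain, and $c_0=-c_L\circ\phi$ if it is twisted.
\end{itemize}
The \emph{type} of $c$ is the multiset $\{c_0(1),\dots,c_0(n)\}$, and its \emph{weight} is
\[\wt(c)=(1-t)^{\#\{\text{folds}\}}\;t^{\#\{\text{crossings with }\alpha<\beta\}}.\]
\end{definition}

Let $n_\lambda$ be the multiplicity of the color $\lambda$. Erasing all other colors leaves a plain word $\omega_\lambda$ on $n_\lambda$ strands. Explicitly, a crossing $s_i$ with $\alpha=\beta=\lambda$ contributes $s_{i'}$, where $i'$ counts the positions of color $\lambda$ in $[1,i]$. A letter $\tau$ is kept if position $n$ has color $\lambda$ just before it, and a letter $\tau^{-1}$ is kept if position $1$ does.

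The \textbf{pieces} of a colored plain word are the $\omega_\lambda$. The pieces of a colored twisted word are the twisted word $\phi\omega_0$ and the plain words $\overline{\omega_{-\lambda}}\,\omega_\lambda$ for $\lambda<0$; we call the latter \emph{doubled}. The drift of a piece is the restriction of the drift of the word with its folds deleted, multiplied by $2$ if the piece is doubled. We call $c$ \textbf{balanced} if the piece of color $\lambda$ has mean drift $\lambda$, or $2\lambda$ if it is doubled, for every $\lambda$.

\begin{definition}
A \textbf{grading} is a coloring without folds in which $\alpha\geq\beta$ at every crossing. It is an \textbf{obstruction} if $\alpha>\beta$ at some crossing. The drift, transported along the strands, is a coloring without folds. A word is \textbf{pure} if its drift is a grading, and is unchanged by deleting any set of crossings at which the two drifts agree.
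\end{definition}

For reduced words, gradings express the $P$-alcove condition of \cite{GHKR}.

\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}
\item If $g$ is a grading and $c$ is a coloring, then the two colors of $g$ agree at every fold of $c$.
\item A word of constant drift has no obstruction. If the drift is a nonconstant grading, it is an obstruction.
\item Terminal words are pure.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The sum $\sum_{j=1}^nc_k(j)g_k(j)$ has the same value for $k=0$ and $k=L$. It changes only at folds of $c$, and there it changes by $-(\alpha-\beta)(\alpha'-\beta')\leq0$, where $\alpha',\beta'$ are the colors of $g$. So all these changes vanish.

(2) Replacing $\phi\omega$ by $\bar\omega\omega$, we may assume that the word is plain. Let $g$ be a coloring without folds. Follow the strands starting at $1,\dots,n$, and add up their positions with weights $g_0(j)$. A crossing increases this sum by $\alpha-\beta$, and $\tau$ increases it by $\sum_jg_0(j)$. Running through the word $N$ times, dividing by $N$ and letting $N\to\infty$, we get
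\[\sum_{\text{crossings}}(\alpha-\beta)=n\sum_{j=1}^ng_0(j)\Bigl(\delta(j)-\frac{\deg\omega}{n}\Bigr).\]
The right side vanishes if $\delta$ is constant, and it is positive if $g=\delta$ is not constant.

(3) Consider a terminal word $xz$. For $z'\in W_J$, both $(xz')^N$ and $x^Nz'$ lie in $W_Jx^N$. As $W_J$ is finite, $xz'$ has the same drift $\delta$ as $x$, and $\delta$ is invariant under $W_J$. It remains to see that $\alpha>\beta$ at each crossing of $x$. Let the two strands start at $j<j'$, and choose an even $N$ such that $x^N$ is a translation. The $N$-fold repetition of the word $x$ is reduced, so these strands never cross back. Hence $j+Nn\delta(j)>j'+Nn\delta(j')$, and $\delta(j)>\delta(j')$.
\end{proof}

\begin{proposition}\label{prop:basic}
We have $\pi(\omega)\neq0$ if and only if $\omega$ has no obstruction.
\end{proposition}
\begin{proof}
Both conditions are invariant under (M1) and (M2), and they agree on terminal words by Lemma~\ref{lem:basic}. We use induction on the number of crossings. By Theorem~\ref{thm:HN} and positivity, it suffices to show that $\omega s_is_i$ has an obstruction if and only if both $\omega s_i$ and $\omega$ have one.

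Identify a coloring without folds with its initial vector $g\in\rr^n$, and put $a(g)=g(i)-g(i+1)$. An obstruction for $\omega s_is_i$ has $a(g)=0$, so it is an obstruction for the two shorter words. Conversely, let $g$ and $g'$ be obstructions for $\omega$ and $\omega s_i$. Let $T$ be the signed permutation of $\rr^n$ by which $\omega$ transports colors, so that $Tg=g$ and $Ts_ig'=g'$. Then
\[g\cdot g'=Tg\cdot Ts_ig'=g\cdot s_ig'=g\cdot g'-a(g)a(g').\]
So $a$ vanishes on $g$ or on $g'$, and that vector is an obstruction for $\omega s_is_i$.
\end{proof}

\subsection{The Coloring Formula}

\begin{theorem}\label{thm:formula}
For every word $\omega$ and every multiset $\nu$,
\[P(\omega,\nu)=\sum_{c}\wt(c)\prod_{\eta}\pi(\eta),\]
where $c$ runs over the balanced colorings of type $\nu$ and $\eta$ over the pieces of $c$. If $\omega$ is pure, then $P(\omega,\cdot)$ is $1$ at the type of $\omega$ and $0$ elsewhere.
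\end{theorem}
\begin{proof}
Write $R(\omega,\nu)$ for the right side. We show that $R$ obeys the three moves and takes the stated values on pure words. Both claims then follow from Theorem~\ref{thm:HN} and Lemma~\ref{lem:basic}(3).

Let $H_n$ be the affine Hecke algebra over $\zz[t^{\pm1}]$, presented by (M1) and $s_i^2=(1-t)s_i+t$. Take the free right module over $\bigotimes_\lambda H_{n_\lambda}$ with a basis vector $[f]$ for each periodic function $f$ of type $\nu$. With $\alpha=f(i)$ and $\beta=f(i+1)$, define module endomorphisms by
\[s_i[f]=\begin{cases}[f]\,s_{i'}&\text{if }\alpha=\beta,\\ t\,[f\circ s_i]&\text{if }\alpha<\beta,\\ [f\circ s_i]+(1-t)[f]&\text{if }\alpha>\beta,\end{cases}\qquad\qquad\tau[f]=[f\circ\tau^{-1}]\,\tau.\]
On the right, $s_{i'}$ lies in the factor of color $\alpha$, and $\tau$ in the factor of color $f(n)$. The $s_i$ satisfy the braid and quadratic relations, because these are the formulas for a module induced from a parabolic subalgebra of the finite Hecke algebra. Indeed, $[f]$ corresponds to $t^{-\ell(y)}y\otimes1$, where $y$ is the shortest permutation that turns the increasing arrangement into $f$.

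In each of the relations $\tau s_i=s_{i+1}\tau$ and $\tau^2s_{n-1}=s_1\tau^2$, the crossing sees the same pair $(\alpha,\beta)$ on both sides. If $\alpha\neq\beta$, both sides produce the same scalars and the same powers of $\tau$ in each factor. If $\alpha=\beta$, they agree in each factor, either literally or by the same relation in $H_{n_\alpha}$. So $H_n$ acts on the module.

Now $R(\omega,\nu)$ is obtained as follows. Apply $a_L\cdots a_1$ to $[f]$ and take the coefficient of $[f]$, or of $[-f\circ\phi]$ in the twisted case. Form the pieces, apply $P(\cdot,\nu')$ to each for the appropriate constant type $\nu'$, and sum over $f$. These operations are linear, so $R$ obeys (M1) and (M3). A cyclic shift induces a bijection of colorings that shifts the pieces cyclically. It preserves weights, since $\phi$ replaces $(\alpha,\beta)$ by $(-\beta,-\alpha)$. So $R$ obeys (M2).

Finally, let $\omega$ be pure with drift $\delta$, and let $c$ contribute a nonzero term. By Lemma~\ref{lem:basic}(1) and purity, deleting the folds of $c$ does not change the drift. Hence the drift of each piece is induced by $\delta$ and is a grading. By Proposition~\ref{prop:basic} and Lemma~\ref{lem:basic}(2), it is constant on each piece. Since $c$ is balanced, this forces $c=\delta$. The coloring $\delta$ is balanced and has weight $1$. Each of its pieces $\eta$ has the property that deleting any set of crossings leaves a word of constant drift. All three moves preserve this property, so only the basic type occurs for $\eta$, and $\pi(\eta)=1$ by \eqref{eq:sum}.
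\end{proof}

The next statement is a numerical form of the Hodge-Newton decomposition of \cite{GHKR,GHN15}.

\begin{corollary}\label{cor:HN}
Let $g$ be a grading of $\omega$. Then $P(\omega,\nu)=\sum\prod_\eta P(\eta,\nu_\eta)$, where $\eta$ runs over the pieces of $g$ and the sum is over the families $(\nu_\eta)$ with union $\nu$. In this union a doubled piece contributes $\frac12\nu_\eta$ and $-\frac12\nu_\eta$.
\end{corollary}
\begin{proof}
A move carries $g$ to a grading of the resulting words. Moves (M1) and (M2) change the pieces by moves of the same kind. In (M3) the two colors of $g$ agree, so the move takes place in one piece. It therefore suffices to treat a terminal word. Such a word is pure, and hence so are the pieces of $g$. The claim now follows from the last part of Theorem~\ref{thm:formula}.
\end{proof}

\subsection{Ekedahl-Oort Strata}\label{sec:sweeps}

Call the factor $s_i\cdots s_{u_i-1}$ of $\omega_U$ the $i$-th \textbf{sweep}. In a coloring, it picks up the color $c_0(u_i)$ and carries it to the left. At a fold it leaves its color on the strand it meets and carries on with the larger color of that strand. So \emph{the carried color never decreases along a sweep}. Let $e_i$ be its final value in the $i$-th sweep. Then $c_0(b+1-i)=-e_i$ and $\deg\omega_\lambda=-\#\{i:e_i=\lambda\}$. Thus the coloring is balanced if and only if
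\begin{equation}\label{eq:bal}
\#\{i:e_i=\lambda\}-\#\{i:e_i=-\lambda\}=2|\lambda|n_\lambda\qquad\text{for all }\lambda<0.
\end{equation}
In that case its type has rank $\#\{i:e_i<0\}-\#\{i:e_i>0\}$, which is at most $b$. No cancellation occurs in Theorem~\ref{thm:formula}, so Propositions~\ref{prop:dict} and~\ref{prop:basic} give a criterion in every signature.

\begin{corollary}\label{cor:crit}
The stratum $\M_U$ meets $\M^\nu$ if and only if $\omega_U$ has a coloring of type $\nu$ which satisfies \eqref{eq:bal} and none of whose pieces has an obstruction.
\end{corollary}

\section{Structure of the Intersections for Fixed $b$}\label{sec:finite}

In this section we let $q$ vary. The key point is that each $s_j$ occurs at most $b$ times in $\omega_U$, so that a finite automaton can check Corollary~\ref{cor:crit}.

\subsection{Background}

A subset of $\zz_{\geq0}^m$ is \emph{semilinear} if it is defined by a finite Boolean combination of linear inequalities and congruences with integer coefficients. Images of such sets under linear maps with nonnegative integer coefficients are again semilinear \cite{GS}. Regular languages are closed under Boolean operations and under letter-by-letter maps between alphabets. By Parikh's theorem \cite{Pa}, the vectors that count the occurrences of each symbol in the strings of a regular language form a semilinear set. All of these constructions are effective.

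\subsection{The Finiteness Theorem}

A Newton stratum is described by positive integers $d_1,\dots,d_k$ and $h_1,\dots,h_k$ with
\begin{equation}\label{eq:order}
h_1/d_1<\dots<h_k/d_k,
\end{equation}
where the nonzero elements of $\nu$ are $\pm d_i/(2h_i)$, each with multiplicity $h_i$. The rank is $\sum d_i\leq b$, so for given $b$ there are finitely many possible sequences $(d_i)$. The empty sequence gives $\M^{ss}$.

\begin{theorem}\label{thm:finite}
Fix $b$ and $(d_1,\dots,d_k)$. The set of tuples $(q,u_1,\dots,u_b,h_1,\dots,h_k)$ for which
\[\M(q-b,b)_U\cap\M(q-b,b)^\nu\neq\varnothing\]
is semilinear. It does not depend on $p$, and a description of it can be computed from $b$ and $(d_i)$.
\end{theorem}
\begin{proof}
The definitions of colorings and pieces use only the order of the colors and the involution $\lambda\mapsto-\lambda$. Under \eqref{eq:order} we may therefore use a fixed set of $2k+1$ labels as colors. The right side of \eqref{eq:bal} then becomes the constant $d_i$.

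We encode a triple $(q,U,c)$, where $c$ is a coloring of $\omega_U$ satisfying \eqref{eq:bal}, as a string. The \emph{record} of a position $j\in[1,q]$ consists of the set $\{i:j\leq u_i\}$, the color $c_0(j)$, and the color at position $j$ after each letter $s_{j-1}$ or $s_j$ of each sweep. There are at most $2b$ such letters, so the records lie in a finite set independent of $q$. The $j$-th symbol of the string, for $j\leq\lceil q/2\rceil$, is the pair of records of $j$ and $q+1-j$. If $q$ is odd, the last symbol is a single record.

The conditions on $U$ and the rules at the crossings relate records of adjacent positions. Condition \eqref{eq:bal} involves only the positions $1,\dots,b$. The condition $c_0=-c_L\circ\phi$ relates position $j$ to position $q+1+b-j$ if $j>b$, and to position $b+1-j$ if $j\leq b$. Each condition thus involves symbols at distance at most $b$ from each other, and the conditions are the same everywhere except within distance $b$ of the two ends of the string. Hence these strings form a regular language $\mathcal L$.

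Some piece of $c$ has an obstruction if and only if there is a second sequence of periodic functions $g_0,\dots,g_L$ with the following properties:
\begin{itemize}
\item it is transported by the word with the folds of $c$ deleted, and $g_0=-g_L\circ\phi$;
\item its left value is at least its right value at each crossing where the two colors of $c$ agree, with strict inequality at one of these crossings.
\end{itemize}
Indeed, an obstruction of one piece extends by zero to such a sequence. Conversely, such a sequence restricts to an obstruction of the piece that contains the strict crossing. Any two distinct real numbers are separated by an odd nondecreasing function $\rr\to\{-1,0,1\}$. Composing with such a function, we may assume that $g$ takes values in $\{-1,0,1\}$.

Adding the values of $g$ to the records, we see as before that the pairs $(c,g)$ form a regular language. Forget $g$ and remove the resulting strings from $\mathcal L$. What remains is a regular language which encodes exactly the colorings in Corollary~\ref{cor:crit}.

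Each of the numbers $q$, $u_i$ and $h_i$ counts the records with a certain property, so it is a linear function of the symbol counts. By Parikh's theorem the resulting tuples form a semilinear set. It remains to intersect this set with the linear conditions \eqref{eq:order} and $q\geq2b$.
\end{proof}

The number of points in the finite fibers of a semilinear set over one parameter is eventually a quasi-polynomial in that parameter \cite{Wo}. This has the following consequence.

\begin{corollary}
Fix $b$. For large $q$, the number of nonempty intersections $\M_U\cap\M^\nu$ is a quasi-polynomial in $q$. So is the number of Ekedahl-Oort strata that meet $\M^{ss}$.
\end{corollary}

\begin{remark}
Theorem~\ref{thm:finite} is about nonemptiness. The dimensions are determined recursively by Theorem~\ref{thm:formula} and \eqref{eq:sum}, but for $b\geq3$ we do not prove that they have a similar finite description.
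\end{remark}

\section{Rotating the Torus: Relation to $\GL_b$}\label{sec:dual}

In this section we treat the Newton strata of rank $b$. We first find the Ekedahl-Oort strata that can meet them. We then draw the relevant word on a torus and read it in the other direction, where it has only $b$ strands.

\subsection{Chains}

For $j\in[1,q]\setminus U$, let $j^+=q+1-j+\#\{i:u_i<j\}$ be the image of $j$ under $\omega_U$. The map $j\mapsto j^+$ is a bijection onto $[b+1,q]$. Starting at $i\in[1,b]$ and applying it repeatedly, we eventually reach $U$. We call this sequence the $i$-th \textbf{chain}, and its number of terms its \emph{length}. The positions that lie in no chain form cycles, which we call \emph{loops}. In a coloring, $c_0(j^+)=-c_0(j)$ unless the strand starting at $j$ runs through a fold.

\begin{lemma}\label{lem:chains}
The $k$-th terms of the chains of length at least $k$ occupy the leftmost positions not used by earlier terms if $k$ is odd, and the rightmost such positions if $k$ is even. They are ordered from the outside inward by the number of the chain. Taking lengths is a bijection from the sets $U$ to the sequences of $b$ positive integers with sum at most $q$.
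\end{lemma}
\begin{proof}
The map $j\mapsto j^+$ sends the $r$-th smallest element outside $U$ to $q+1-r$, and the $r$-th largest to $b+r$. The first two claims follow by induction on $k$. They show that the lengths determine $U$. The two sets in the last claim both have $\binom qb$ elements.
\end{proof}

Accordingly, we call the odd-numbered terms of chains \emph{left positions} and the even-numbered terms \emph{right positions}. The loops lie between them.

We say that $U$ is \textbf{even} if all its chains have even length. In that case let the chain starting at $b+1-i$ have length $2m_i$ and end at $u_{y(i)}$. Put $h=\sum m_i$, and define $x_U\in W_b$ by
\[x_U(i)=y(i)+bm_i\qquad(1\leq i\leq b).\]
By Lemma~\ref{lem:chains} we have $x_U^{-1}(1)<\dots<x_U^{-1}(b)$, so $x_U$ is the minimal element of its coset $\mathfrak S_bx_U$. The cosets correspond to the vectors $(m_i)\in\zz^b$. Hence $U\mapsto x_U$ is a bijection from the even sets to the minimal coset representatives with all $m_i\geq1$ and $2h\leq q$.

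\subsection{Diagrams on the Torus}

A \emph{diagram} is a finite union of closed piecewise linear curves in $\rr^2/\zz^2$, in general position, along which the first coordinate $X$ strictly decreases and the second coordinate $Y$ strictly increases. Let its homology class be $(-b,h)$.

A diagram defines two plain words. For the \emph{row word}, let $Y$ run from $0$ to $1$ and number the points of the diagram by increasing $X$. A double point gives a crossing, and a passage through $X=0$ gives $\tau^{-1}$. For the \emph{column word}, let $X$ run from $1$ to $0$ and number the points by increasing $Y$. Now a passage through $Y=1$ gives $\tau$. The row word has $h$ strands and degree $-b$, and the column word has $b$ strands and degree $h$.

For a multiset $\mu$ of positive rationals, let $\mu^\dagger$ be obtained by replacing each value $m$ of multiplicity $d$ by the value $-1/m$ with multiplicity $md$. We consider only $\mu$ for which these multiplicities are integers.

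\begin{lemma}\label{lem:rot}
The row and column words of a diagram satisfy $P(\omega_{\mathrm{row}},\mu^\dagger)=P(\omega_{\mathrm{col}},\mu)$. No other types occur for either word.
\end{lemma}
\begin{proof}
A coloring of either word assigns a color to each arc between consecutive double points. At a double point, the left incoming strand is the steeper branch in both words, and the left outgoing strand is the flatter branch in both words. The arcs of one color form a diagram, of class $(-b',h')$ say, with $b',h'>0$. Its row and column words are the corresponding pieces.

In a balanced coloring this color must be $-b'/h'$ for the row word, and $h'/b'$ for the column word. The map $m\mapsto-1/m$ is increasing for $m>0$. So it gives a bijection between the balanced colorings of the two words which preserves folds and weights.

We use induction on $h$. A coloring of nonconstant type has at least two colors, so corresponding pieces have the same value of $\pi$ by the induction hypothesis. Theorem~\ref{thm:formula} gives the claim for all nonconstant types. The claim for the basic type then follows from \eqref{eq:sum}.
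\end{proof}

\begin{proposition}\label{prop:even}\leavevmode
\begin{enumerate}
\item If $P(\omega_U,\nu)\neq0$ for some $\nu$ of rank $b$, then $U$ is even.
\item If $U$ is even, then only types of rank $b$ occur for $\omega_U$, and $P(\omega_U,\nu(\mu))=P(x_U,\mu)$. Moreover, $\ell(\gamma_U)=\ell(x_U)+b(q-h)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) In a balanced coloring of rank $b$ all $e_i$ are negative. Then all carried colors are negative, and a fold only replaces one negative color by another. So signs alternate along each chain. A chain starts with a positive color $-e_i$ and ends with a carried color, so its length is even.

(2) Give the left positions $[1,h]$ the color $1$, the right positions $[q-h+1,q]$ the color $-1$, and the loops the color $0$. Every sweep carries $-1$, so this is a grading. Its twisted piece is the word $\phi$, which is pure of drift $0$. Its doubled piece is $\tau^{-b}\gamma_{U'}$ on $h$ strands, where $U'=U-(q-h)$. In particular $\ell(\gamma_U)=\ell(\gamma_{U'})+b(q-h)$. The innermost right position ends a chain, so $1\in U'$. By Corollary~\ref{cor:HN} and Lemma~\ref{lem:rot}, it suffices to find a diagram whose row word is $\tau^{-b}\gamma_{U'}$ and whose column word is a reduced word for $x_U$.

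Start the strands at points $0<X_1<\dots<X_h<1$, and put $X_{j-h}=X_j-1$. For $0\leq Y\leq\frac12$, perform the sweeps one after another. In each, one strand runs left to a point just to the right of $0$ and of the strands swept earlier, while the others move left very slightly. For $\frac12\leq Y\leq1$, move the strand that is now $k$-th linearly to $X_{k-b}$. This creates no crossings. It is a leftward motion, because $1\in U'$ implies that the $r$-th element outside $U'$ exceeds $r$. We obtain a diagram with the required row word.

Lift the diagram to the strip $0\leq X\leq1$, where it is a union of arcs. In the period $N\leq Y\leq N+1$, the $i$-th swept strand meets the boundary of the strip at the point numbered $i+Nb$. The arc entering at the point numbered $i\in[1,b]$ is at $X_{h-b+i}$ when $Y=1$. This corresponds to the first right position of the chain starting at $b+1-i$. The arc runs through the $m_i$ right positions of that chain and leaves in the sweep $y(i)$, at the point numbered $y(i)+bm_i$. So the column word has product $x_U$.

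Every double point lies on one arc in its last period and on a second arc that leaves in a later period, and these two meet only once in that period. Hence two arcs cross at most once. The column word is therefore reduced, and $\ell(x_U)=\ell(\gamma_{U'})$.
\end{proof}

\subsection{Ekedahl-Oort Strata}

Identify $W_b$ with the Iwahori-Weyl group of $\GL_b$ by letting it permute basis vectors $\epsilon_j$ with $\epsilon_{j+b}=p\epsilon_j$. Here $I$ is the stabilizer of the lattices $\langle\epsilon_j:j\geq k\rangle$, and drifts are Newton slopes. Let $\xi_\mu\in\GL_b(\breve{\mathbb Q}_p)$ have slopes $\mu_1,\dots,\mu_b$.

\begin{theorem}\label{thm:dual}
Let $\N(\mu)$ be a Newton stratum of rank $b$ in $\M(q-b,b)$. Then $\M_U$ meets $\N(\mu)$ if and only if $U$ is even and the affine Deligne-Lusztig variety $X_{x_U}(\xi_\mu)$ for $\GL_b$ is nonempty. In that case
\[\dim\bigl(\M_U\cap\N(\mu)\bigr)=\dim X_{x_U}(\xi_\mu)+b\Bigl(q-\sum_i\mu_i\Bigr)+\sum_{i<j}|\mu_i-\mu_j|.\]
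If $U$ is even, then $\M_U$ meets no Newton stratum of smaller rank.
\end{theorem}
\begin{proof}
Combine Propositions~\ref{prop:dict} and~\ref{prop:even} with \eqref{eq:He} for $\GL_b$. Nonemptiness forces $\sum\mu_i=h$, and we have $\langle2\rho,\mu\rangle=\sum_{i<j}|\mu_i-\mu_j|$.
\end{proof}

\begin{remark}
For fixed $b$ there are $O(q^{b-1})$ Newton strata of rank less than $b$. Taking $x_U$ to be a translation shows that all positive integers $\mu_i$ with $2\sum\mu_i\leq q$ occur, so the number of strata of rank $b$ has order $q^b$. In the other direction, every minimal representative for $\mathfrak S_b\backslash W_b$ becomes some $x_U$ after multiplication by a central element, once $q$ is large. A complete table for the signatures $(q-b,b)$ therefore contains the table for the Ekedahl-Oort strata attached to every coweight of $\GL_b$.
\end{remark}

\section{The Intersections for Signature $(q-2,2)$}\label{sec:two}

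We now take $b=2$ and $U=\{u<v\}$, so that $\gamma_U$ is the permutation $\gamma_{u,v}$ of \cite{A1}. Put $u^*=q+1-u$ and $v^*=q+1-v$. We treat the three possible parities of the two chains in turn, and collect the results in Theorem~\ref{thm:two}.

\subsection{General Approach}

Call $U$ \emph{split} if the chain ending at $v$ starts at $1$, and \emph{linked} otherwise. Counting left and right positions with Lemma~\ref{lem:chains} gives the following dictionary.
\begin{equation}\label{eq:dict}
\renewcommand{\arraystretch}{1.25}
\begin{array}{|l|l|l|}\hline
\text{Lengths of the chains}&\text{Split}&\text{Linked}\\\hline
2m,\ 2l+1\text{ with }l<m&u=2l+2,\ v^*=m+l&u=2l+1,\ v^*=m+l\\
2m,\ 2l+1\text{ with }l\geq m&u=m+l+1,\ v^*=2m-1&u=m+l+1,\ v^*=2m\\
2m,\ 2m'\text{ with }m\leq m'&u^*=m+m',\ v^*=2m-1&u^*=m+m',\ v^*=2m\ \ (m<m')\\\hline
\end{array}
\end{equation}
If the lengths are $2l+1$ and $2l'+1$, then $v=l+l'+2$. The lengths add up to at most $q$. Hence both are odd if $2v\leq q+2$, both are even if $2u\geq q+2$, and they have different parities if $2u<q+2<2v$.

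Two families of words will occur as pieces.

\begin{lemma}\label{lem:pieces}\leavevmode
\begin{enumerate}
\item On $n\geq2l+1$ strands, the word $\zeta_l=\phi\tau^{-1}s_1\cdots s_l$ has $\pi(\zeta_l)=1$.
\item On $n>i\geq1$ strands, the word $\eta_i=\tau^{-1}(s_2\cdots s_i)(s_1\cdots s_{i-1})$ has $\pi(\eta_i)=t^{i-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) This is the word $\omega_{\{l+1\}}$, whose only chain has odd length $2l+1$. By Proposition~\ref{prop:even}(1), only the type of rank $0$ occurs.

(2) The word sends $k$ to $k+1$ for $k<i$, sends $i$ to $0$ and $i+1$ to $1$, and sends $k$ to $k-1$ for $i+1<k\leq n$. It has a single letter $\tau^{-1}$. So a nonconstant balanced coloring has two colors, one zero and one negative, and the first sweep ends with the negative color. This sweep therefore has no fold, and the positions $i,\dots,n$ are negative.

If the second sweep had no fold, all positions would be negative. So it has exactly one, with the strand starting at some $a\in[1,i-1]$, and the positions of color $0$ are $1,\dots,a$. Each $a$ gives one coloring, of weight $1-t$. Its pieces are $\eta_{i-a}$ and the pure word $s_1\cdots s_{a-1}$ of drift $0$. By Theorem~\ref{thm:formula} and \eqref{eq:sum},
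\[\pi(\eta_i)=1-(1-t)\sum_{a=1}^{i-1}\pi(\eta_{i-a}),\]
and the claim follows by induction.
\end{proof}

\subsection{Strata with an Odd Chain}

\begin{proposition}\label{prop:odd}
If both chains have odd length, then $\pi(\omega_U)=1$. Suppose instead that the lengths are $2m$ and $2l+1$.
\begin{enumerate}
\item If $U$ is split, then $P(\omega_U,\nu(m))=1$.
\item If $U$ is linked, then $P(\omega_U,\nu(m+i))=(1-t)t^{i-1}$ for $1\leq i\leq l$, and $\pi(\omega_U)=t^l$.
\end{enumerate}
In each case all other values of $P(\omega_U,\cdot)$ vanish.
\end{proposition}
\begin{proof}
Consider a nonconstant balanced coloring. By the proof of Proposition~\ref{prop:even}(1), its type has rank $1$. So it has three colors $-,0,+$, and $\{e_1,e_2\}=\{-,0\}$. All carried colors are at most $0$. Thus there is at most one fold, and it changes the carried color from $-$ to $0$ and the color of the strand it meets from $0$ to $-$.

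One chain starts with $0$ and the other with $+$. The second meets no fold, so its colors alternate, and it must end with $-$. Its length is therefore even. This proves the first claim, by \eqref{eq:sum}. From now on the even chain ends at $v$, and the odd chain ends at $u$.

(1) Color the even chain alternately by $1$ and $-1$, and all other positions by $0$. As $U$ is split, this defines a coloring without folds. The second sweep carries $-1$. The first carries $0$ and crosses only left positions, whose colors are at least $0$. So the coloring is a grading. Since $v$ is the smallest position of color $-1$, its pieces are the pure word $\tau^{-1}$ on $m$ strands and $\zeta_l$ on $q-2m$ strands. Apply Corollary~\ref{cor:HN} and Lemma~\ref{lem:pieces}(1).

(2) We list the nonconstant balanced colorings. The even chain starts at $2$, so $e_1=-$ and $e_2=0$. The first sweep carries $-$ throughout. The second starts with $-$ and has exactly one fold. The odd chain starts with $0$ and ends with $c_0(u)=-$. So the fold is with the strand starting at a position $j$ of the odd chain, lying $2i$ steps before $u$ for some $1\leq i\leq l$. Each $i$ is possible, since $j$ is a left position and the second sweep crosses its strand.

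Suppose that some loop has nonzero colors. Its strands are the left strands at all their crossings, and the second sweep crosses them while still carrying $-$. No crossing has two positive colors. So the indicator function of this loop is an obstruction for the doubled piece, and the coloring contributes nothing.

One coloring remains for each $i$, with all loops colored $0$. Its negative positions are the $m$ right positions of the even chain and the last $i$ left positions of the odd chain, so its type is $\nu(m+i)$. After the fold, the second sweep crosses only left positions smaller than $j$, whose colors are at least $0$. The weight is therefore $1-t$.

Exactly $l-i$ of these last positions have color $0$, so the twisted piece is $\zeta_{l-i}$, on $q-2m-2i\geq2(l-i)+1$ strands. Among the negative positions, $u$ is the $i$-th and $v$ is the $(i+1)$-th, and each sweep crosses the $i-1$ that precede $u$. So the doubled piece is $\eta_i$. By Lemma~\ref{lem:pieces} the coloring contributes $(1-t)t^{i-1}$. Finally, \eqref{eq:sum} gives $\pi(\omega_U)=t^l$.
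\end{proof}

\subsection{Strata with Two Even Chains}

\begin{proposition}\label{prop:eveneven}
Let $U$ be even, so that $h=u^*$.
\begin{enumerate}
\item If $v^*=2m-1$, then $P(\omega_U,\nu(m,h-m))=1$.
\item If $v^*=2m$, put $k=\lceil h/2\rceil-m-1$. Then $P(\omega_U,\nu(m+i,h-m-i))=(1-t)t^{i-1}$ for $1\leq i\leq k$, and $P(\omega_U,\nu(h/2,h/2))=t^k$.
\end{enumerate}
In each case all other values of $P(\omega_U,\cdot)$ vanish.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:even} we may work with $x_U\in W_2$, which has degree $h$ and length $r=h-v^*-1$. Up to conjugation by $\tau$, it is $y_r=\tau^{h-r}(\tau s_1)^r$. Note that $\tau^2$ is central and that $\tau s_1$ is a translation with drifts $1$ and $0$.

If $h-r$ is even, then $y_r$ is a translation, hence terminal, of type $(\frac{h-r}2,\frac{h+r}2)$. This gives (1). If $h-r$ is odd and $r\leq1$, then $y_r$ is pure of basic type. If $h-r$ is odd and $r\geq2$, a cyclic shift turns $y_r$ into $y_{r-1}s_1$, which ends in $s_1s_1$. Hence
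\[P(y_r,\mu)=(1-t)P(y_{r-1},\mu)+tP(y_{r-2},\mu),\]
and (2) follows by induction.
\end{proof}

\subsection{The Classification}

\begin{theorem}\label{thm:two}
Let $q\geq4$ and $1\leq u<v\leq q$, and put $u^*=q+1-u$ and $v^*=q+1-v$. The following table lists all Newton strata that meet the Ekedahl-Oort stratum $\M(q-2,2)_{\gamma_{u,v}}$. In it, $j$ runs through integers in increasing order, and its range may be empty.
\[\renewcommand{\arraystretch}{1.5}
\begin{array}{|l|l|l|}\hline
\text{Region}&\text{Condition}&\text{Newton strata}\\\hline
2v\leq q+2&&\M^{ss}\\\hline
2u<q+2<2v&u\text{ even},\ u\leq v^*+1&\N(v^*+1-\frac u2)\\
&v^*\text{ odd},\ u\geq v^*+2&\N(\frac{v^*+1}2)\\
&u\text{ odd},\ u\leq v^*&\N(j)\text{ for }v^*-\frac{u-1}2<j\leq v^*,\text{ then }\M^{ss}\\
&v^*\text{ even},\ u\geq v^*+1&\N(j)\text{ for }\frac{v^*}2<j<u,\text{ then }\M^{ss}\\\hline
2u\geq q+2&v^*\text{ odd}&\N(\frac{v^*+1}2,u^*-\frac{v^*+1}2)\\
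&v^*\text{ even}&\N(j,u^*-j)\text{ for }\frac{v^*}2<j<\frac{u^*}2,\text{ then }\N(\frac{u^*}2,\frac{u^*}2)\\\hline
\end{array}\]
Let $Y_0,\dots,Y_k$ be the intersections of $\M(q-2,2)_{\gamma_{u,v}}$ with these strata, in the order listed. Then $Y_i$ has pure dimension $u+v-3-i$, and its closure in $\M(q-2,2)_{\gamma_{u,v}}$ is $Y_i\cup Y_{i+1}\cup\dots\cup Y_k$.
\end{theorem}
\begin{proof}
Translate Propositions~\ref{prop:odd} and~\ref{prop:eveneven} by means of \eqref{eq:dict}. The polynomial belonging to $Y_i$ has order $i$ at $t=0$. So Proposition~\ref{prop:dict} gives the table and the dimensions.

The Newton polygons in each list are totally ordered by specialization, so $Z_i=Y_i\cup\dots\cup Y_k$ is closed in $Z_0=\M_U$. We know that $Z_0$ is equidimensional. Suppose that $Z_i$ is. As $Z_{i+1}$ has smaller dimension, $Y_i$ is dense in $Z_i$. By the purity theorem \cite[Theorem 4.1]{dJO}, the locus in an irreducible variety where the Newton polygon differs from the generic one is empty or of pure codimension one. Applying this to the components of $Z_i$ shows that $Z_{i+1}$ is equidimensional. The theorem follows by induction.
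\end{proof}

The entries involving $\M^{ss}$, and their dimensions, agree with \cite[Theorems A and B]{Sh1}, where $\gamma_{u,v}$ corresponds to $w_{u,v}$.

\subsection{Example: $q=11$}

The stratum of $\gamma_{5,9}$ is contained in $\N(2)$. The stratum of $\gamma_{5,7}$ meets $\N(4)$, $\N(5)$ and $\M^{ss}$, in dimensions $9$, $8$ and $7$. The stratum of $\gamma_{7,10}$ meets $\N(2,3)$ and $\N(\frac52,\frac52)$, in dimensions $14$ and $13$. The stratum of $\gamma_{3,10}$ meets only $\N(2)$ and $\M^{ss}$, in dimensions $10$ and $9$. It misses $\N(3)$, $\N(4)$ and $\N(5)$, so the Newton strata that meet one Ekedahl-Oort stratum need not form an interval.

\end{document}
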